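\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{{\,\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Eigenvalue thresholds for general dispersion relations]{Fourier restriction and eigenvalue thresholds for general dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenin obtained eigenvalue estimates for bilayer graphene with $L^q$ potentials, in a range of $q$ given by the Fourier decay of the Fermi surface. We ask what determines the optimal range for a smooth, even dispersion relation, with no curvature assumption. For non-real eigenvalues we prove that it is exactly the range of the Stein--Tomas inequality. If this inequality holds locally uniformly in the energy, we also obtain asymptotic completeness for all bounded real $L^q$ potentials. For embedded eigenvalues the Stein--Tomas inequality turns out to be the wrong criterion: there are differential operators whose critical exponent is arbitrarily close to $1$ for non-real eigenvalues and arbitrarily large for embedded ones. We compute both exponents, endpoints included, for all finite type Fermi surfaces of revolution. The main tool is a Sobolev inequality that holds beyond the Stein--Tomas range.
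\end{abstract}

\maketitle

\section{Introduction and main results}

An electron in one band of a crystal is described by an effective Hamiltonian $H_0=P(D)$, where $P$ is the dispersion relation. Impurities add a decaying potential $V$, which is complex if absorption is modelled. The response at energy $\lambda$ depends on the shape of the Fermi surface
\[
M_\lambda=\{\xi\in\R^d: P(\xi)=\lambda\},
\]
whose curvature may vanish. This happens, for instance, in bilayer graphene with trigonal warping.

For $H_0=-\Delta$ and $V\in L^q$, one exponent governs the whole theory at positive energy, namely the Stein--Tomas exponent $q=(d+1)/2$. Up to this value one has uniform resolvent estimates (Kenig--Ruiz--Sogge \cite{KRS}), eigenvalue bounds (Frank \cite{F}), asymptotic completeness (Ionescu--Schlag \cite{IS}) and absence of embedded eigenvalues (Koch--Tataru \cite{KT}). Above it, small potentials create embedded eigenvalues (Ionescu--Jerison \cite{IJ}, Frank--Simon \cite{FS}). They also create non-real ones, as B\"ogli--Cuenin \cite{BC} showed in disproving the Laptev--Safronov conjecture.

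For general $P$, Cuenin \cite{C1} and Taira \cite{T} proved resolvent estimates for $q\le 1+r$ when the Fourier transform of the surface measure is $\mathcal O(|x|^{-r})$. In the other direction, Cuenin \cite{C2} built embedded eigenvalues from Knapp examples. In \cite{C1} these serve as the test of optimality, and the optimal range for degenerate Fermi surfaces is left open. We study this problem for scalar symbols.

Throughout, $d\ge2$ and $P\in C^\infty(\R^d;\R)$ is even. We assume that $|P|\to\infty$ at infinity and that every derivative of $1/P$ is bounded outside a fixed ball. The energy $\lambda$ is a regular value with $M_\lambda\ne\emptyset$. We write $R(z)=(H_0-z)^{-1}$ and
\[
1<q<\infty,\qquad \frac1p-\frac1{p'}=\frac1q,\qquad \|V\|_{X_q}=\|V\|_q+\|V\|_\infty ,
\]
where $p'$ is the conjugate exponent of $p$. By $\chi\in C_c^\infty$ we denote a real cutoff equal to $1$ near $M_\lambda$. Consider the following properties, in which $V$ may be complex.
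\begin{itemize}
\item[(ST)] $\|\widehat f\|_{L^2(M_\lambda)}\le C\|f\|_p$ for all Schwartz functions $f$.
\item[(R)] $\sup_{0<|\epsilon|\le1}\|\chi(D)R(\lambda+\I\epsilon)\|_{p\to p'}<\infty$.
\item[(N)] If $\|V\|_{X_q}$ is small enough, $H_0+V$ has no non-real eigenvalue with real part $\lambda$.
\item[(E)] If $\|V\|_{X_q}$ is small enough, $\lambda$ is not an eigenvalue of $H_0+V$.
\end{itemize}

\begin{theorem}\label{t1}
The properties {\rm(ST)}, {\rm(R)} and {\rm(N)} are equivalent, and they imply~{\rm(E)}.
\end{theorem}

\begin{remark}
Ikromov--M\"uller \cite{IM} determined the range of (ST) for all compact real-analytic surfaces in $\R^3$. It can be larger than the range given by Fourier decay. By Theorem \ref{t1} it is the exact range of (R) and (N). Our proof that (N) implies (ST) is a weighted variant of an argument in \cite{BC}, where it was also observed that embedded eigenvalues can be perturbed into non-real ones.
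\end{remark}

The same hypothesis suffices for large real potentials. The next theorem was proved for the Laplacian in \cite{IS} and for fractional Laplacians in \cite{T}.

\begin{theorem}\label{t2}
Suppose that {\rm(ST)} holds locally uniformly for $\lambda$ in an open interval $I$ of regular values. Let $V\in X_q$ be real and $H=H_0+V$.

\noindent{\rm(i)} The eigenvalues of $H$ in $I$ have finite multiplicity and do not accumulate in $I$. The eigenfunctions satisfy $\jp{x}^Nu\in L^2$ for every $N$.

\noindent{\rm(ii)} $H$ has no singular continuous spectrum in $I$, and the local wave operators on $I$ exist and are complete.
\end{theorem}

The case of the Laplacian and the constructions in \cite{C2} suggest that (E) is also equivalent to (ST). Our main result is that this fails by an arbitrarily wide margin.

\begin{theorem}\label{t3}
Let $m\ge3$, $n\ge 2m+2$ and $1<\lambda<4$. On $\R^n\times\R^n\times\R$ consider the polynomial
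\[
P(\xi_1,\xi_2,\tau)=\tau^2+|\nu^m-1|^2,\qquad \nu=|\xi_1|^2-2+\I(|\xi_2|^2-2).
\]
Then {\rm(N)} fails for $q>m/(m-2)$, while {\rm(E)} holds for $q\le (n+1)/(2m+2)$. In particular, for every compact interval of exponents in $(1,\infty)$ there is a differential operator for which {\rm(E)} holds and {\rm(ST)}, {\rm(R)}, {\rm(N)} fail on the whole interval.
\end{theorem}

Under axial symmetry we can compute both ranges. Let $d\ge3$ and let $P(\xi',\tau)$ be radial in $\xi'\in\R^{d-1}$. Assume that the meridian curve $\{(r,\tau)\in\R^2:P(re_1,\tau)=\lambda\}$ has finite order of contact $m\geq2$ with its tangent line at each point. We call a point of this curve a \emph{pole} if $r=0$, and a \emph{ring} if $r\ne0$ and the tangent is of the form $\tau=\mathrm{const}$. To each point we assign two numbers:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
&\text{non-real}&\text{embedded}\\\hline
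\text{pole}&1+\frac{d-1}m&1+\frac{d-1}m\\
\text{ring, $m$ even}&\min\{1+\frac d{2m},\frac m{m-1}\}&\min\{1+\frac d{2m},\frac m{m-1}\}\\
\text{ring, $m$ odd}&\min\{1+\frac d{2m},\frac m{m-1}\}&\min\{1+\frac d{2m},\frac m{m-2}\}\\
\text{any other point}&\frac d2+\frac1m&\frac d2+\frac1m
\end{array}
\]
Let $q_{\rm N}$ and $q_{\rm E}$ be the minima over the curve of the first and second number, respectively.

\begin{theorem}\label{t4}
In this situation {\rm(N)} holds if and only if $q\le q_{\rm N}$, and {\rm(E)} holds if and only if $q\le q_{\rm E}$. For $q>q_{\rm E}$, property {\rm(E)} already fails for smooth real potentials.
\end{theorem}

\begin{remark}
Let $P=(|\xi'|^2-1)^m+\tau^2$ on $\R^3$ and $0<\lambda<1$. For $m=4$ we get $q_{\rm N}=q_{\rm E}=4/3$, whereas for $m=5$ we get $q_{\rm N}=5/4$ and $q_{\rm E}=13/10$. There is no such gap for plane curves of finite maximal type $m$: by van der Corput's lemma, Theorem \ref{t1} and Proposition \ref{flat}, all four properties hold exactly for $q\le1+1/m$. We do not have a geometric criterion for (E) on a general Fermi surface, and we do not treat critical energies or matrix symbols.
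\end{remark}

The reason for the gap is that an $L^2$ eigenfunction radiates nothing. It can therefore be recovered from $(H_0-\lambda)u$ by many fundamental solutions besides $R(\lambda\pm\I0)$. Where $M_\lambda$ crosses its tangent plane, this freedom can be used to cancel the slowly decaying terms that destroy (ST).

Section 2 contains the resolvent and Sobolev estimates, and Section 3 the proofs of the theorems. The embedded eigenvalues are constructed in the appendix.

\section{Resolvent and Sobolev estimates}

\subsection{Estimates in a chart}
A \emph{chart} is an open set $\Omega\times J$, in suitable orthonormal coordinates $(\xi',\tau)$, on which
\[
P-\lambda=e(\xi',\tau)\,(\tau-\varphi(\xi')),\qquad e\ne0,
\]
with $e$ and $\varphi:\Omega\to J$ smooth. The dual coordinates are $(x',t)$. Let $a\in C_c^\infty(\Omega)$ be real, and let $\psi\in C_c^\infty(\Omega\times J)$ be such that $a=1$ on $\supp\psi$. For a bounded function $c(\xi')$ we set
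\begin{equation}\label{Kc}
K_cG(t)=\I\int_\R\big(\mathbf 1_{t>s}-c(D')\big)\,a(D')^2\,\e^{\I(t-s)\varphi(D')}G(s)\rd s .
\end{equation}
We say that (ST) holds in the chart if $Uf(t)=a(D')\e^{\I t\varphi(D')}f$ is bounded from $L^2(\R^{d-1})$ to $L^{p'}(\R^d)$. By duality, (ST) is equivalent to its validity in finitely many charts whose cutoffs $\psi$ sum to $1$ near $M_\lambda$. By Greenleaf's theorem \cite{G}, it holds in a chart for $q\le1+r$ if the measure $a^2\rd\xi'$ on the graph of $\varphi$ has Fourier transform $\mathcal O(|x|^{-r})$.

\begin{lemma}\label{CK}
{\rm(ST)} holds in a chart if and only if $K_0:L^p\to L^{p'}$ is bounded. In that case $\psi(D)R(\lambda+\I\epsilon):L^p\to L^{p'}$ is bounded uniformly in $\epsilon\ne0$.
\end{lemma}

\begin{proof}
One direction follows from $K_0-K_0^*=\I UU^*$. Conversely, let $UU^*$ be bounded. Since $p<p'$, the Christ--Kiselev lemma \cite{CK} shows that it remains bounded when its kernel is truncated to $s<t$. By translation the same bound holds for $s<t-h$. In particular $K_0$ is bounded. Put $\sigma=\tau-\varphi(\xi')$. The identity
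\[
\mathbf 1_{t>s}\,\e^{-\epsilon(t-s)}=\epsilon\int_0^\infty\e^{-\epsilon h}\,\mathbf 1_{t-h<s<t}\rd h
\]
shows that the multipliers $a^2(\sigma-\I\epsilon)^{-1}$ are uniformly bounded from $L^p$ to $L^{p'}$ for $\epsilon>0$. Taking adjoints covers $\epsilon<0$. Finally,
\[
\Big|\frac{\psi}{e\sigma-\I\epsilon}-\frac{\psi/e}{\sigma-\I\epsilon}\Big|\lesssim\frac{a^2|\epsilon|}{\sigma^2+\epsilon^2}=\im\frac{a^2}{\sigma-\I|\epsilon|}.
\]
By Cauchy--Schwarz, a multiplier whose modulus is dominated by a nonnegative $L^p\to L^{p'}$ multiplier obeys the same bound.
\end{proof}

\begin{lemma}\label{sob}
Suppose that $K_c:L^p\to L^{p'}$ is bounded for some bounded $c$. Then for all $u$ in the domain of $H_0$,
\begin{equation}\label{S}
\|\psi(D)u\|_{p'}\lesssim\|(H_0-\lambda)u\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Put $v=\psi(D)u$ and $G=(D_t-\varphi(D'))v=(\psi/e)(D)(H_0-\lambda)u$. Let $v_T=\eta(t/T)v$, where $\eta\in C_c^\infty$ and $\eta(0)=1$, and let $G_T=(D_t-\varphi(D'))v_T$. As $v_T$ has compact support in $t$, we have $\int\e^{-\I s\varphi(D')}G_T(s)\rd s=0$. Hence $K_cG_T=K_0G_T=v_T$. Now $G_T-\eta(t/T)G$ is $\mathcal O(T^{-1/2})$ in $L^1_tL^2_{x'}$, and $K_c$ maps this space to $L^\infty_tL^2_{x'}$. Thus $K_c(\eta(t/T)G)\to v$ locally in $L^2$, and Fatou's lemma gives $\|v\|_{p'}\lesssim\|G\|_p$.
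\end{proof}

We also record Knapp's necessary condition. If $\varphi$ is a graph function of $M_\lambda$ on a compact set and $|\{|\varphi-\tau_0|\le\delta\}|\gtrsim\delta^\beta$ as $\delta\to0$, then
\begin{equation}\label{knapp}
\text{(ST) implies}\quad 1-1/q\le\beta .
\end{equation}
To see this, take $\widehat f=b_1(\xi')b_2((\tau-\tau_0)/\delta)$ with fixed bump functions $b_j$, for which $\|f\|_p^2\sim\delta^{1-1/q}$.

\subsection{Spherical measures}
For $n\ge2$ let $\mathcal J(x)=\int_{S^{n-1}}\e^{\I x\cdot\omega}\rd\omega$, and let $E(r)$ be convolution with $\mathcal J(r\,\cdot)$ on $\R^n$. Here $r$ stays in a compact subset of $(0,\infty)$. Up to a constant, a radial multiplier $b(|D|)$ equals $\int b(r)E(r)r^{n-1}\rd r$. For $|x|\gtrsim1$,
\begin{equation}\label{bessel}
\mathcal J(x)=\sum_\pm\e^{\pm\I|x|}A_\pm(|x|),
\end{equation}
where $A_\pm$ are symbols of order $-(n-1)/2$. Consequently $|\partial_r^j\mathcal J(rx)|\lesssim\jp{x}^{j-(n-1)/2}$. The following fact is well known.

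\begin{lemma}\label{sph}
If $1\le q\le(n+1)/(2j+2)$, then $\|E^{(j)}(r)\|_{p\to p'}\lesssim1$.
\end{lemma}

\begin{proof}
The multiplier $(r^2-|\xi|^2)_+^z/\Gamma(z+1)$ is bounded for $\re z=0$ and has a bounded kernel for $\re z=-(n+1)/2$, with admissible growth in $\im z$; see \cite[Chapter IX]{S}. At $z=-j-1$ it is the $j$-th derivative of $\delta(r^2-|\xi|^2)$ with respect to $r^2$. Stein's interpolation theorem bounds this derivative for $q=(n+1)/(2j+2)$, and Bernstein's inequality covers smaller $q$. The same applies to the derivatives of lower order.
\end{proof}

\subsection{Estimates near a ring}

\begin{proposition}\label{ring}
Let $d\ge3$, $m\ge2$ and $\varphi=\tau_0-\nu(|\xi'|)^m$, where $\nu$ is smooth and has a simple zero at $r_0>0$. Let $a$ be radial and supported close to $|\xi'|=r_0$. Let $k=1$, or let $k=2$ and $m$ be odd. If
\[
q\le\min\Big\{1+\frac d{2m},\frac m{m-k}\Big\},
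\]
then $K_c:L^p\to L^{p'}$ is bounded for some bounded $c$. For $k=1$ one can take $c=0$.
\end{proposition}

\begin{proof}
We take $c=c_\pm$ constant on $\pm\nu>0$, and put $n=d-1$ and $\delta=|t|^{-1/m}$. Up to a unimodular constant, the multiplier in \eqref{Kc} at time difference $t$ is $a^2\Theta(\nu/\delta)$, where
\[
\Theta(y)=(\mathbf 1_{t>0}-c_{\sgn y})\,\e^{-\I\sgn(t)y^m}.
\]
For $k=1$ let $c_\pm=0$. For $k=2$ let $\zeta=\e^{\I\pi/2m}$ and solve
\[
(1-c_+)\bar\zeta+(1-c_-)\zeta=0,\qquad c_+\zeta+c_-\bar\zeta=0,
\]
which is possible because $\zeta^2\ne\bar\zeta^2$. Since $\int_0^\infty\e^{\pm\I y^m}\rd y=\Gamma(1+1/m)\zeta^{\pm1}$ and $m$ is odd, the improper integral $\int\Theta$ then vanishes for both signs of $t$.

It suffices to show, for small $\delta$, that
\begin{equation}\label{disp}
\|(a^2\Theta(\nu/\delta))(D')\|_{p\to p'}\lesssim\delta^{\min\{k,\,d/2q\}} .
\end{equation}
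Indeed, the left side is trivially $\mathcal O(1)$ for all $t$. By the hypothesis on $q$ it is then $\mathcal O(\jp t^{-1+1/q})$, and the Hardy--Littlewood--Sobolev inequality in $t$ finishes the proof.

On each half-line, $\Theta$ has iterated primitives vanishing at infinity, the $j$-th being $\mathcal O(|y|^{-j(m-1)})$. Multiply the $d$-th primitive by a smooth function that vanishes near $0$ and equals $1$ for $|y|\ge1$, and call the result $\Psi$. Then
\[
\Theta=\Theta_0+\Psi^{(d)},
\]
where $\Psi\in L^1$, the function $\Theta_0$ is bounded and supported in $[-1,1]$, and $\int\Theta_0=\int\Theta$. Both parts give operators that are uniformly bounded on $L^2$.

The first operator is $\int\Theta_0(\nu/\delta)b(\nu)E(r(\nu))\rd\nu$ with $b\in C_c^\infty$. By Lemma \ref{sph} its norm is $\mathcal O(\delta)$ for $q\le d/2$. If $k=2$ we may subtract $b(0)E(r_0)$ from $b(\nu)E(r(\nu))$. For $d\ge4$ this gives $\mathcal O(\delta^2)$ when $1\le q\le d/4$. For $d=3$ it gives $\mathcal O(\delta^{3/2})$ when $q=1$, because $\mathcal J(rx)$ is H\"older continuous of order $1/2$ in $r$, uniformly in $x$. Interpolation with $L^2$ proves \eqref{disp} for this part.

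The second operator has the kernel
\[
\int\Psi^{(d)}(\nu/\delta)\,b(\nu)\,\mathcal J(r(\nu)x')\rd\nu .
\]
If $|x'|\le1/\delta$, we integrate by parts $d$ times and bound it by $\delta^{d+1}\jp{x'}^{d-(n-1)/2}\lesssim\delta^{d/2}$. If $|x'|>1/\delta$, we write $\Psi^{(d)}=\Theta-\Theta_0$ and use \eqref{bessel}. The $m$-th derivative in $r$ of the phase $-t\nu(r)^m\pm r|x'|$ is of size $|t|$. Van der Corput's lemma, applied on either side of $r_0$, bounds the contribution of $\Theta$ by $\delta|x'|^{-(n-1)/2}\le\delta^{d/2}$. For $\Theta_0$ the same bound is trivial. Interpolation with $L^2$ gives $\mathcal O(\delta^{d/2q})$.
\end{proof}

\subsection{Estimates near a monkey saddle}
With two radial variables, all terms that decay more slowly than $1/|t|$ can be removed.

\begin{proposition}\label{saddle}
Let $\xi'=(\xi_1,\xi_2)\in\R^n\times\R^n$, and let $w=w(|\xi_1|,|\xi_2|)\in\C$ be a smooth local coordinate centred at a point of $(0,\infty)^2$. Let $a$ be a function of $w$ with small support. Suppose that $m\ge3$ and $\varphi=\tau_0+\Phi(w)$, where $\Phi=\re w^m$ or $\Phi=-|w|^2$. If $q\le(n+1)/(2m+2)$, then $K_c:L^p\to L^{p'}$ is bounded for some bounded $c$.
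\end{proposition}

\begin{proof}
By Lemma \ref{sph} and Minkowski's inequality, the derivatives of $E(r_1)\otimes E(r_2)$ of order at most $m$ are bounded from $L^p$ to $L^{p'}$. Pair the multiplier in \eqref{Kc} with two Schwartz functions of unit $L^p$ norm. Up to a unimodular constant, the result is
\[
\mathcal I(h)=\int(\mathbf 1_{t>0}-c)\,\e^{\I t\Phi(w)}h(w)\rd w,\qquad\|h\|_{C^m}\lesssim1,
\]
where $h$ is supported in a fixed disc. As before, it is enough to find $c$ such that $\mathcal I(h)=\mathcal O(1/|t|)$ for $|t|\ge1$. Write $w=\rho\e^{\I\theta}$.

Let $\Phi=\re w^m$, and let $c=c(\theta)$ be smooth and $2\pi/m$-periodic. Denote by $h_0$ the Taylor polynomial of $h$ of degree $m-3$, and put $h_1=h-\e^{-\rho^m}h_0$. Then $|\partial^\alpha h_1|\lesssim\rho^{m-2-|\alpha|}$ for $|\alpha|\le2$, while $|\nabla\Phi|=m\rho^{m-1}$. Two integrations by parts on each dyadic annulus give
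\begin{equation}\label{dyad}
|\mathcal I(h_1)|\lesssim\sum_{\rho\text{ dyadic}}\rho^m\min\{1,(|t|\rho^m)^{-2}\}\lesssim1/|t| .
\end{equation}
By invariance under rotation through $2\pi/m$, a monomial $w^j\bar w^l$ of $h_0$ contributes only if $j=l$. In that case $\gamma=(2j+2)/m$ lies in $(0,1)$, and
\[
\mathcal I(\e^{-\rho^m}\rho^{2j})=\frac{\Gamma(\gamma)}m\int_0^{2\pi}(\mathbf 1_{t>0}-c(\theta))\,(1-\I t\cos m\theta)^{-\gamma}\rd\theta .
\]
Let $\zeta=\e^{\I\pi\gamma/2}$. The function $(1-\I y)^{-\gamma}-|y|^{-\gamma}\zeta^{\sgn y}$ is $\mathcal O(|y|^{-\gamma}\jp y^{-1})$. So, with an error $\mathcal O(1/|t|)$, we may replace the last factor by $|t\cos m\theta|^{-\gamma}\zeta^{\sgn(t\cos m\theta)}$. Set
\[
A_\gamma=\int_{\cos m\theta>0}|\cos m\theta|^{-\gamma}\rd\theta,\qquad c_\gamma^\pm=\int_{\pm\cos m\theta>0}c(\theta)\,|\cos m\theta|^{-\gamma}\rd\theta .
\]
The main term vanishes for both signs of $t$ provided that
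\[
(A_\gamma-c^+_\gamma)\zeta+(A_\gamma-c^-_\gamma)\bar\zeta=0,\qquad c^+_\gamma\bar\zeta+c^-_\gamma\zeta=0 .
\]
This system is solvable because $\sin\pi\gamma\ne0$. The finitely many functions $|\cos m\theta|^{-\gamma}$ are linearly independent on every interval. Hence a single smooth $c$, supported away from the zeros of $\cos m\theta$, has all the required moments $c_\gamma^\pm$.

If $\Phi=-|w|^2$, take $c=0$ and apply the argument for \eqref{dyad} to $h$ itself, with $2$ in place of $m$.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t4}}

We take $\chi=\sum_j\psi_j$, where the $\psi_j\ge0$ are supported in charts. The choice of $\chi$ does not affect (R). For $z$ with $\re z$ near $\lambda$ and $|\im z|\le1$, the symbol $G_z=(1-\chi)/(P-z)$ tends to zero at infinity and has bounded derivatives of all orders.

\begin{proof}[Proof of Theorem \ref{t1}]
Lemma \ref{CK} shows that (ST) implies (R). Together with Lemma \ref{sob}, it also shows that (ST) implies \eqref{S} for every $\psi_j$.

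Suppose that $(H_0+V-z)u=0$ with $\re z=\lambda$ and $\|V\|_\infty\le1$, so that $|\im z|\le1$ if $u\neq0$. Assume (R) if $z\ne\lambda$, and assume \eqref{S} for every $\psi_j$ if $z=\lambda$. With $W=|V|^{1/2}$, H\"older's inequality gives
\[
\|Wu\|_2\lesssim\|W\|_{2q}\|Vu\|_p+\|W\|_\infty\|Vu\|_2\le\|V\|_{X_q}\|Wu\|_2 .
\]
For small $V$ this forces $Vu=0$, and hence $u=0$. Thus (R) implies (N), and
\begin{equation}\label{SE}
\text{\eqref{S} for every $\psi_j$ implies (E).}
\end{equation}

Now assume (N). Let $z=\lambda+\I\epsilon$ with $\epsilon>0$, and let $W\ge0$ with $W^2\in X_q$. The operator $T=WR(z)W$ is compact. Suppose that $s=\|T\|>0$. Since $P$ is even, the antilinear map $Af=\overline{Tf}$ satisfies $A^2=T^*T$. Choose $g\ne0$ with $A^2g=s^2g$. Put $f=Ag+sg$, or $f=\I g$ if this sum vanishes. Then $Tf=s\bar f$. Define
\[
u=R(z)Wf,\qquad V=-s^{-1}W^2f/\bar f,
\]
with $V=0$ where $f=0$. Then $Wu=s\bar f\neq0$ and $Vu=-Wf=-(H_0-z)u$. So $z$ is an eigenvalue, and (N) yields
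\[
\|WR(z)W\|\lesssim\|W^2\|_{X_q}
\]
uniformly in $\epsilon$ and $W$.

Given a Schwartz function $F$, let $F_1=\chi(D)F$ and $W=|F_1|^{1-p/2}$. Then $F_1=Wf_1$ with $\|f_1\|_2^2\lesssim\|F\|_p^p$. Moreover $\|W^2\|_{X_q}\lesssim\|F\|_p^{2-p}$ by Bernstein's inequality. Therefore
\[
\int\frac{\epsilon\,|\chi\widehat F|^2}{(P-\lambda)^2+\epsilon^2}\rd\xi\lesssim\|F\|_p^2,
\]
and (ST) follows as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We follow the scheme of Agmon, Kato and Kuroda. It suffices to work on a small compact interval $I_0\subset I$, on which the bounds of Lemma \ref{CK} are uniform. We arrange that on $\supp\psi_j$ the direction of $\nabla P$ is within $\pi/12$ of a unit vector $e_j$. Put $W=|V|^{1/2}$, $S=\sgn V$ and
\[
T(z)=WR(z)W=\sum_jT_j(z)+WG_z(D)W,\qquad T_j(z)=W\psi_j(D)R(z)W .
\]
For $\pm\im z>0$ we have $R(z)=\pm\I\int_0^\infty\e^{\mp\I s(H_0-z)}\rd s$. By nonstationary phase, the kernel $k_j(z,x)$ of $\psi_j(D)R(z)$ extends continuously to $z=\lambda\pm\I0$, and
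\begin{equation}\label{cone}
k_j(\lambda\pm\I0,x)=\mathcal O(\jp x^{-N})\quad\text{if }\pm x\cdot e_j\le|x|/2 .
\end{equation}
Approximate $W$ in $L^{2q}$ by compactly supported functions and use Lemma \ref{CK}. It follows that the compact operators $T_j(z)$ and $T(z)$ are norm continuous up to $I_0\pm\I0$.

Let $\lambda\in I_0$, and let $f\in L^2$ solve
\begin{equation}\label{hom}
f=-T(\lambda+\I0)Sf .
\end{equation}
Since $\jp{Sf,f}$ is real and $\im T_j(\lambda+\I0)\ge0$, each of these imaginary parts annihilates $Sf$. In other words,
\begin{equation}\label{norad}
T_j(\lambda+\I0)Sf=T_j(\lambda-\I0)Sf .
\end{equation}
On the half-space $\pm x\cdot e_j\le0$ we evaluate this function using $\lambda\pm\I0$. If $x$ lies in that half-space, $|x|>\rho$ and $|y|<\rho/4$, then \eqref{cone} applies to $x-y$. As the derivatives of $G_\lambda$ are bounded, we also have $\|\mathbf 1_{|x|>\rho}G_\lambda(D)\mathbf 1_{|x|<\rho/4}\|=\mathcal O(\rho^{-N})$. By compactness, $\mathbf 1_{|x|>\rho}T_j(\lambda\pm\I0)$ and $\mathbf 1_{|x|>\rho}WG_\lambda(D)W$ tend to zero in norm as $\rho\to\infty$. Hence, uniformly in $\lambda\in I_0$,
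\[
\|f\|_{L^2(|x|>\rho)}\le o(1)\,\|f\|_{L^2(|x|>\rho/4)}+C_N\rho^{-N}\|f\|_2 .
\]
Iteration gives $\|\jp x^Nf\|_2\lesssim_N\|f\|_2$ for all $N$.

The Fourier transform of $F=-WSf$ thus belongs to every Sobolev space, and by \eqref{norad} it vanishes on $M_\lambda$. So $\widehat u=\widehat F/(P-\lambda)$ defines a function with $Wu=f$, $Hu=\lambda u$ and
\[
\|\jp x^Nu\|_2\lesssim_N\|f\|_2\lesssim\|u\|_2 .
\]
Every eigenfunction $u$ arises in this way from $f=Wu$, because $R(\lambda+\I\epsilon)(H_0-\lambda)u\to u$. The normalized eigenfunctions with eigenvalues in $I_0$ are therefore bounded in the norm $\|\jp xu\|_2+\|H_0u\|_2$. They form a precompact set in $L^2$, which proves (i).

If $\lambda$ is not an eigenvalue, \eqref{hom} has only the trivial solution, so $1+T(\lambda+\I0)S$ is invertible. Thus $W(H-z)^{-1}W=(1+T(z)S)^{-1}T(z)$ is bounded for $z$ near $\lambda$ in the upper half-plane. This makes $W$ locally smooth for both $H_0$ and $H$ away from the eigenvalues. Now (ii) follows from the Kato--Lavine theorem \cite[Theorems XIII.30 and XIII.31]{RS}.
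\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The symbol is $\tau^2$ plus an elliptic polynomial in $(\xi_1,\xi_2)$, so it satisfies our standing assumptions. On $M_\lambda$ we have $|\nu|^m<3$. Hence $\xi_1,\xi_2\ne0$ there, and $\nu$ is a smooth coordinate for $(|\xi_1|,|\xi_2|)$. The critical points of $|\nu^m-1|^2$ are the $m$-th roots of unity, which are nondegenerate minima, and $\nu=0$. The critical values are $0$ and $1$, so $\lambda$ is regular.

If $\nu$ is not critical, the normal to $M_\lambda$ has a nonzero component along $\xi_1$ or $\xi_2$. By rotational symmetry at least $n-1$ principal curvatures are then nonzero. Littman's theorem \cite{L} gives Fourier decay of order $(n-1)/2$, so $K_0$ is bounded in a small chart for $q\le(n+1)/2$.

Over the critical points we may assume by reflection that $\tau>0$, so that $\varphi=(\lambda-|\nu^m-1|^2)^{1/2}$. Near a root of unity, the Morse lemma gives $\varphi=\tau_0-|w|^2$. Near $\nu=0$, the function $\varphi-\tau_0$ is a smooth function of $z=\nu^m$ with nonzero differential. It can thus be written as $\re(zg(z))$ with $g$ smooth and $g(0)\ne0$. In the coordinate $w=\nu\,g(\nu^m)^{1/m}$ we get $\varphi=\tau_0+\re w^m$.

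Proposition \ref{saddle} applies in both cases, and (E) follows from Lemma \ref{sob} and \eqref{SE}. On the other hand, \eqref{knapp} applies near $\nu=0$ with $\beta=2/m$. Hence (ST), and with it (R) and (N), fail for $q>m/(m-2)$. For the last assertion, choose first $m$ and then $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We begin with the positive statements. Near a pole, $\varphi=\tau_0+b(|\xi'|^2)|\xi'|^m$ with $b(0)\ne0$, and the Fourier decay is of order $(d-1)/m$. For $m=2$ this is standard. For $m>2$, stationary phase on the dyadic annuli $|\xi'|\sim\rho$ gives the bound
\[
\sum_{\rho\text{ dyadic}}\rho^{d-1}\min\{1,(|x|\rho^m)^{-(d-1)/2}\}\lesssim|x|^{-(d-1)/m}.
\]
Near a point that is neither a pole nor a ring, parametrize the meridian by $s$. The Fourier transform of a radial density is $\int\e^{\I t\tau(s)}\mathcal J(r(s)x')b(s)\rd s$. It decays rapidly for $|x'|\ll|t|$, since the normals stay away from the $t$-axis. Otherwise \eqref{bessel} and van der Corput's lemma give decay of order $(d-2)/2+1/m$. So at these two kinds of points (ST) holds in a chart up to the tabulated exponent.

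At a ring, after a reflection in $\tau$ if necessary, $\varphi=\tau_0-\nu(|\xi'|)^m$ as in Proposition \ref{ring}. That proposition with $k=1$, Lemma \ref{CK} and Theorem \ref{t1} give (N) for $q\le q_{\rm N}$. Using $k=2$ at the rings of odd order, Lemma \ref{sob} and \eqref{SE} give (E) for $q\le q_{\rm E}$.

For the negative statements, consider a point $(r_0e_1,\tau_0)\in M_\lambda$. Take orthonormal coordinates centred there, with $\eta_1$ normal, $\eta_2$ tangent to the meridian, and $\eta''\in\R^{d-2}$. Then
\[
P-\lambda=\mathcal O(|\eta_1|+|\eta_2|^m+|\eta''|^{m'}),
\]
where $m'=m$ at a pole, $m'=2m$ at a ring, and $m'=2$ otherwise. By Proposition \ref{flat}, (E) fails for real potentials when $q>1+1/m+(d-2)/m'$. By Theorem \ref{t1}, (N) then fails as well. This accounts for all entries of the table except $m/(m-1)$ and $m/(m-2)$. For (N), the bound $m/(m-1)$ at a ring follows from \eqref{knapp} with $\beta=1/m$. For (E), the remaining entries follow from Proposition \ref{tube}.
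\end{proof}

\appendix
\section{Embedded eigenvalues for real potentials}

One would like to choose a real function $u$ and put $V=-(H_0-\lambda)u/u$, but $u$ has zeros. These were dealt with for the Laplacian in \cite{IJ,FS}, and for polynomials satisfying an algebraic condition in \cite{C2}. The next lemma works for all our symbols. In the spirit of the Logvinenko--Sereda theorem, it moves $(H_0-\lambda)u$ away from the zeros without changing its low frequencies.

\begin{lemma}\label{real}
Write points of $\R^d$ as $(x,y)\in\R^{d-l}\times\R^l$, and let $K\subset\R^{d-l}$ be compact (omit $x$ and $K$ if $l=d$). Let $w\in L^2(\R^l)$ and $\omega$ be positive continuous functions with $w(y)\le C_0\jp{y-y'}^{C_0}w(y')$, and likewise for $\omega$. Let $u$ be a real function in the domain of $H_0$ such that:
\begin{itemize}
\item[(a)] $F=(H_0-\lambda)u$ is smooth, is supported in $K\times\R^l$, and satisfies $|\partial^\alpha F|\le C_\alpha\,\omega w$ for all $\alpha$;
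\item[(b)] every ball of radius $C_0$ in $\R^l$ contains a ball $B$ of radius $1/C_0$ such that $|u|\ge w/C_0$ on $K\times B$.
\end{itemize}
If $\sup\omega$ is small enough in terms of $P$, $\lambda$ and the constants above, then $\lambda$ is an eigenvalue of $H_0+V$ for some smooth real $V$ with $|V|\lesssim\mathbf 1_K(x)\,\omega(y)$.
\end{lemma}

\begin{proof}
Tile $\R^l$ by cubes $Q_j$ of side $2C_0$ with centres $y_j$, and choose balls $B_j\subset Q_j$ as in (b). Let $\beta_j\in C_c^\infty(B_j)$ be translates of a fixed nonzero bump function $\beta\ge0$. Given a real function $h$ on $\R^l$, let $p_j$ be the polynomial of degree less than $L$ such that $\beta_jp_j$ and $h\mathbf 1_{Q_j}$ have the same moments of order less than $L$. Put $\mathcal Mh=\sum_j\beta_jp_j$. Polynomials of degree less than $L$ satisfy $\sup_{Q_j}|p|^2\le C^L\int\beta_jp^2$, and $\int\beta_jp_j^2=\int_{Q_j}hp_j$. Hence $\|\beta_jp_j\|_1\le C^L\|h\|_{L^1(Q_j)}$.

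Take $\chi$ even. Let $\phi$ be a real function on $\R^l$ such that $\widehat\phi\in C_c^\infty$ equals $1$ on the projection of $\supp\chi$. Then $|\partial^\alpha\phi(y)|\le C_N^{|\alpha|+1}\jp y^{-N}$, so Taylor's formula gives
\[
|\phi*(h\mathbf 1_{Q_j}-\beta_jp_j)(y)|\le\frac{C_N^L}{L!}\,\jp{y-y_j}^{-N}\|h\|_{L^1(Q_j)} .
\]
Fix first $N$ and then $L$ large. Then $Ah=\phi*(h-\mathcal Mh)$ has norm at most $1/2$ with respect to $\sup|h|/(\omega w)$.

Treating $x$ as a parameter, put $h=(1-A)^{-1}F$ and $F'=\mathcal Mh$. Then $F'$ is supported in $K\times\bigcup_jB_j$, and $|\partial^\alpha F'|\lesssim_\alpha\omega w$. The equation $h=F+\phi*(h-F')$ shows that $\widehat{F'}=\widehat F$ on $\supp\chi$. Therefore the real function $v=G_\lambda(D)(F'-F)\in L^2$ satisfies $(H_0-\lambda)(u+v)=F'$. Since $G_\lambda(D)(1-\Delta)^{-d}$ has a bounded, rapidly decaying kernel, $|v|\lesssim\omega w$. For small $\sup\omega$ it follows that $|u+v|\ge w/2C_0$ on $\supp F'$. The function $u+v$ is smooth because $F'$ lies in every Sobolev space. Take $V=-F'/(u+v)$, extended by zero.
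\end{proof}

The first application uses the superposition of Knapp examples from \cite{C2}.

\begin{proposition}\label{flat}
Let $\xi_0\in M_\lambda$ and $\kappa_i\in(0,1]$. Suppose that in some orthonormal coordinates $P(\xi_0+\eta)-\lambda=\mathcal O(\sum_i|\eta_i|^{1/\kappa_i})$ as $\eta\to0$. If $q>\sum_i\kappa_i$, then {\rm(E)} fails for smooth real potentials.
\end{proposition}

\begin{proof}
Let $\delta_jx=(2^{-j\kappa_i}x_i)_i$. Choose $\phi\ge0$ with $\phi\ge1$ on $[-1,1]^d$ and $\widehat\phi\in C_c^\infty$. Put
\[
u=\cos(\xi_0\cdot x)\sum_{j\ge j_0}2^{-jd}\phi(\delta_jx),\qquad\omega=\Big(2^{j_0}+\sum_i|x_i|^{1/\kappa_i}\Big)^{-1},\qquad w=\omega^d .
\]
The sum in $u$ is comparable to $w\in L^2$. Also $\xi_0\ne0$, since the origin is a critical point of $P$. So (b) holds with $l=d$.

By Taylor's formula, the functions $2^j(P(\xi_0+\delta_j\eta)-\lambda)$ are bounded in $C^\infty$ on compact sets. Hence
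\[
(H_0-\lambda)u=\re\Big(\e^{\I\xi_0\cdot x}\sum_{j\ge j_0}2^{-j(d+1)}\phi_j(\delta_jx)\Big)
\]
with $\phi_j$ bounded in the Schwartz class. This gives (a). The constants do not depend on $j_0$, and $\|\omega\|_{X_q}\to0$ as $j_0\to\infty$. Now apply Lemma \ref{real}.
\end{proof}

The second construction is of a different kind. The potential lives in a cylinder of fixed radius, and the eigenfunction uses all directions of the ring at once.

\begin{proposition}\label{tube}
In the setting of Theorem \ref{t4}, suppose that there is a ring of order $m$. Let $k=1$ if $m$ is even and $k=2$ if $m$ is odd. If $q>m/(m-k)$, then {\rm(E)} fails for smooth real potentials.
\end{proposition}

\begin{proof}
By Whitney's theorem on even functions, $P$ is a smooth function of $s=|\xi'|^2$ and $\tau$. It is even in $\tau$. Passing to the mirror image of the ring if necessary, we have
\[
P-\lambda=e\,(\tau-\tau_0+\nu(s)^m)
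\]
near $(s,\tau)=(r_0^2,\tau_0)$. Here $\tau_0\ne0$, because $\partial_\tau P$ does not vanish at the ring.

By the finite type assumption, $P(\cdot,\tau_0)-\lambda$ has finitely many other zeros $s\ge0$, all of finite order. Near each of them, the Malgrange preparation theorem writes $P-\lambda$ as a nonvanishing factor times a monic polynomial in $s$ with coefficients smooth in $\tau$. Let $\Pi(s,\tau)$ be the product of these polynomials. Then $\Pi(r_0^2,\tau_0)\ne0$.

Let $K\subset\R^{d-1}$ be a closed ball about $0$ on which $\mathcal J(r_0x')>0$. Let $b\ge0$ be a nonzero radial bump function supported in $K$, so that $\widehat b\ne0$ on $|\xi'|=r_0$. For small $\mu>0$ define $s_\mu$ by $\nu(s_\mu)=-\mu$, and put
\[
\widehat{B_\mu}(\xi')=\widehat b(\xi')\,\Pi(s,\tau_0+\mu^m)\,(s-s_\mu)^{k-1},\qquad
\widehat{U_\mu}(\xi')=\frac{\widehat{B_\mu}(\xi')}{P(\xi',\tau_0+\mu^m)-\lambda}.
\]
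The function $B_\mu$ is supported in $K$ and is smooth in $(\mu,x')$. All real zeros of the denominator are cancelled. Up to a function that is smooth in $(\mu,x')$ down to $\mu=0$,
\[
U_\mu(x')=\int h(\nu,\mu,x')\frac{(\nu+\mu)^{k-1}}{\nu^m+\mu^m}\rd\nu=\mu^{k-m}\int h(\mu y,\mu,x')\frac{(y+1)^{k-1}}{y^m+1}\rd y .
\]
Here $h$ is smooth and compactly supported in $\nu$, and $h(0,0,x')$ is a nonzero multiple of $\mathcal J(r_0x')$. The last fraction is positive, bounded and $\mathcal O(y^{-2})$. Hence, for some $\gamma\ne0$,
\begin{equation}\label{asym}
\mu^{m-k}U_\mu(x')=\gamma\mathcal J(r_0x')+\mathcal O(\mu^{1/2}),\qquad x'\in K,
\end{equation}
and the error bound persists when powers of $\mu\partial_\mu$ are applied.

For large $T$ let $\alpha(\sigma)=\frac12T^3\sigma^2\e^{-T\sigma}$ and $w(t)=\jp{t/T}^{-3}$. Then $\int_0^\infty\e^{\I t\sigma}\alpha\rd\sigma=(1-\I t/T)^{-3}$. If $\beta\ge0$ and $|(\sigma\partial_\sigma)^jg|\lesssim_j\sigma^\beta$ for all $j$, then rescaling and integration by parts on dyadic intervals give
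\begin{equation}\label{symb}
\Big|\int_0^\infty\e^{\I t\sigma}\alpha(\sigma)g(\sigma)\rd\sigma\Big|\lesssim(T+|t|)^{-\beta}\,w(t).
\end{equation}
Let $\vartheta$ be a cutoff with small support that equals $1$ near $0$. With $\mu=\sigma^{1/m}$, set
\[
u(x',t)=\re\int_0^\infty\e^{\I t(\tau_0+\sigma)}\alpha(\sigma)\vartheta(\sigma)\,\mu^{m-k}U_\mu(x')\rd\sigma .
\]
Since $\mu^{m-k}|\widehat{U_\mu}|\lesssim\mu^{-1}\jp{\xi'}^{-N}$, we have $u\in L^2$. The function $(H_0-\lambda)u$ is given by the same formula with $B_\mu$ in place of $U_\mu$. By \eqref{symb}, condition (a) of Lemma \ref{real} holds with $l=1$ and $\omega(t)=(T+|t|)^{-(m-k)/m}$. By \eqref{asym} and \eqref{symb}, on $K\times\R$ we have
\[
u=\mathcal J(r_0x')\,\re\big(\gamma\,\e^{\I\tau_0t}(1-\I t/T)^{-3}\big)+\mathcal O(T^{-1/2m}w).
\]
The phase of the main term has derivative $\tau_0+\mathcal O(1/T)$, so (b) holds uniformly for large $T$. Finally, $\|\mathbf 1_K\omega\|_{X_q}\to0$ as $T\to\infty$, because $q>m/(m-k)$. Lemma \ref{real} completes the proof.
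\end{proof}

\end{document}
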